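\documentclass[10pt, a4paper]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{0.2em}{}[.\hspace{0.4em}-- ]
\titleformat{\section}{\centering\Large\bfseries}{\thesection.}{0.2em}{}

\newtheorem{itheo}{Theorem}
\renewcommand{\theitheo}{\Alph{itheo}}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\degins}{\operatorname{deg}_{\mathrm{ins}}}
\newcommand{\Frob}[1]{\mathrm{Fr}_{#1}}
\newcommand{\Tors}{\mathcal{T}}

\title{Isogenies over function fields:\\ short proofs of two theorems of Griffon and Pazuki}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

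\paragraph{Abstract --}
Griffon and Pazuki determined how an isogeny changes the height of the $j$-invariant of an elliptic curve over a function field.
We give a short elementary proof of their formula in every characteristic, by measuring the diameter of the set of abscissae of torsion points.
We also shorten the proof of their isogeny estimate, remove its computer verification, and improve its constant.

\smallskip
\noindent{\it 2020 Math. Subj. Classification:} 11G05, 11G50, 14G17, 14K02.

\section*{Introduction}

Throughout, $K=k(C)$ is the function field of a smooth, projective, geometrically irreducible curve $C$ of genus $g$ over a perfect field $k$ of characteristic $p\geq 0$, and $h$ is the Weil height on an algebraic closure $\Kb$.
An elliptic curve over $\Kb$ is \emph{non-isotrivial} if its $j$-invariant is transcendental over $k$.
When $p=0$, every inseparability degree $\degins$ is $1$ and every positive integer counts as prime to $p$.

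Our main purpose is to give a new proof of \cite[Theorem A]{GP}, which reads as follows.

\begin{itheo}\label{A}
Let $\varphi:E_1\to E_2$ be an isogeny of non-isotrivial elliptic curves over $\Kb$, with dual $\widehat\varphi$. Then
\[ h(j(E_2))=\frac{\degins\varphi}{\degins\widehat\varphi}\; h(j(E_1)).\]
\end{itheo}

The difficulty lies in the isogenies of degree prime to $p$.
For these, the proof in \cite{GP} passes to a field of semi-stable reduction, identifies $h(j)/12$ with the differential height through the Kodaira--N\'eron description of the bad fibres, and uses N\'eron models to prove Parshin's theorem that the differential height is preserved.
This method is extended to abelian varieties in \cite{GLP}.
A second route, discussed in \cite[Remark 5.5]{GP}, goes through the modular polynomial $\Phi_N$.
It needs the irreducibility of $\Phi_N$ over $\overline{k}$, which for $p>0$ is a theorem of Igusa \cite{Igusa}.

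The proof below needs only the product formula and the material of Chapters II and III of \cite{AEC}.
At each place, let $d$ be the diameter of the set of abscissae of the non-zero torsion points of order prime to $p$ on a given Weierstrass equation. A direct check shows that
\[ d^{\,6}=|\Delta|\max\{1,|j|\}.\]
In suitable coordinates, an isogeny of degree prime to $p$ with kernel $H$ sends a point $P$ to a point of abscissa $\sum_{T\in H}x(P+T)$.
By the ultrametric inequality it cannot increase $d$.
The factor $|\Delta|$ disappears in the product over all places, so the isogeny cannot increase $h(j)$, and neither can its dual.

The sum over the kernel is V\'elu's \cite{Velu}; his formulas are studied in connection with heights over number fields in \cite{Paz}.
The identity for $d$ can also be read off from reduction theory and Tate's uniformisation (compare \cite[\S5]{FRL} and \cite[\S4]{Pra}), and playing an isogeny against its dual is a standard device.
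What we have not seen elsewhere is their combination into a proof of Theorem~\ref{A}.

\medskip
The second theorem of \cite{GP} bounds the degree of a smallest isogeny.
For $f\in K\smallsetminus k$, let $\degins f$ be the inseparability degree $[K:k(f)]_i$.

\begin{itheo}\label{B}
Let $E_1,E_2$ be non-isotrivial elliptic curves over $K$ which are isogenous over $\Kb$. Then some $\Kb$-isogeny $\varphi_0:E_1\to E_2$ satisfies
\[\deg\varphi_0\leq \big(24\max\{1,g\}+25\big)\,
\max\left\{\frac{\degins j(E_1)}{\degins j(E_2)},\frac{\degins j(E_2)}{\degins j(E_1)}\right\}.\]
\end{itheo}

This implies \cite[Theorem B]{GP}, where the first factor is $49\max\{1,g\}$.
Here we keep the strategy of \cite{GP}, which is to map $C$ to $X_0(N)$, and we rely on the same classical facts about that curve.
Two steps become simpler.
First, Lemma~\ref{lemm:frob}, already needed for Theorem~\ref{A}, replaces the factorisation results \cite[4.7, 4.8, 5.3, 6.8]{GP}.
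Second, we bound the genus of $X_0(N)$ by hand. The bound of \cite[Lemma 6.3]{GP}, due to R\'emond, uses a computer for $N\leq 296$, and the asymptotically sharper bound of \cite[\S3]{CWZ} involves checking all $N<2000$.

Section~\ref{sec:prelim} lists the textbook facts we use. Theorem~\ref{A} is proved in Section~\ref{sec:heights}, and Theorem~\ref{B} in Section~\ref{sec:estimate}. No result of \cite{GP} is assumed.

\section{Preliminaries on heights and elliptic curves}\label{sec:prelim}

\subsection{The Weil height}
Let $L/K$ be a finite extension. Each place $w$ of $L$ has a local degree $n_w$ and a normalised absolute value $|\cdot|_w$, which is ultrametric, is trivial on $k$, and extends to $\Kb$. For $f\in L$,
\[ h(f)=\frac{1}{[L:K]}\sum_w n_w\log\max\{1,|f|_w\},\]
independently of $L$, and the product formula $\sum_w n_w\log|f|_w=0$ holds if $f\neq0$.
We have $h(f^n)=n\,h(f)$ for $n\geq1$, and $h(f)>0$ exactly when $f$ is transcendental over $k$.

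\subsection{Weierstrass equations}\label{ss:weier}
Let $E$ be an elliptic curve over $\Kb$, with equation
\[ W:\quad y^2+a_1xy+a_3y=x^3+a_2x^2+a_4x+a_6\]
and the usual quantities $c_4$, $\Delta\neq0$ and $j=c_4^3/\Delta$.
Any function on $E$ with a double pole at the origin and no other pole is the abscissa $x'$ of another such equation. One then has $x=u^2x'+r$ and $\Delta=u^{12}\Delta'$, for some $u\in\Kb^\ast$ and $r\in\Kb$.
The substitution $(x,y)=(u^2x',u^3y')$ divides each $a_i$ by $u^i$. See \cite[III.1, III.3.1]{AEC}.

If $n$ is prime to $p$, the abscissae of the non-zero points of $E[n]$ are roots of a polynomial in $\Z[a_1,\dots,a_6][x]$ with leading coefficient $n^2$, namely the square of the $n$-th division polynomial \cite[Exercise 3.7]{AEC}.

\subsection{Isogenies}\label{ss:isog}
Every finite subgroup $H\subset E(\Kb)$ is the kernel of a separable isogeny $\varphi$.
This isogeny is unramified of degree $|H|$. Isogenies that vanish on $H$, and functions that are invariant under translation by $H$, factor through it \cite[III.4.10--4.12]{AEC}.

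If $p>0$, an isogeny of inseparability degree $q$ is the Frobenius $\Frob{q}:E\to E^{(q)}$ followed by a separable isogeny, and $j(E^{(q)})=j(E)^q$. The isogeny $[p]$ is inseparable. See \cite[II.2.12, III.5.5]{AEC}.

It follows that isogenies of degree prime to $p$ are separable, and that every isogeny of degree $>1$ is a composite of isogenies of prime degree.
Finally, $\widehat\varphi\circ\varphi=[\deg\varphi]$ and $\deg\widehat\varphi=\deg\varphi$, and duality reverses composition \cite[III.6.1--6.2]{AEC}.

\section{Isogenies and heights}\label{sec:heights}

\subsection{The diameter of the torsion}
Fix an ultrametric absolute value $|\cdot|$ on $\Kb$ which is trivial on~$k$.
Let $\Tors(E)$ be the set of non-zero torsion points of $E(\Kb)$ of order prime to $p$. For a Weierstrass equation $W$ of $E$, put
\[ d(W):=\sup\big\{|x(P)-x(Q)| : P,Q\in\Tors(E)\big\}.\]

\begin{lemm}\label{lemm:diam}
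We have $d(W)^6=|\Delta|\max\{1,|j|\}$.
\end{lemm}

\begin{proof}
A change of equation divides both sides by $|u|^{12}$, so we are free to choose $W$.
If $p\neq2$, complete the square and move a point of order $2$ to $(0,0)$.
If $p=2$, move a point of order $3$ to $(0,0)$ and its tangent to $y=0$.
This gives the following table, in which the roots of $F$ are the abscissae of the points of order $2$, respectively $3$.
\[\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
 & p\neq 2 & p=2\\ \hline
W & y^2=x^3+a_2x^2+a_4x & y^2+a_1xy+a_3y=x^3\\
c_4 & 16(a_2^2-3a_4) & a_1^4\\
\Delta & 16a_4^2(a_2^2-4a_4) & a_3^3(a_1^3+a_3)\\
F & x^3+a_2x^2+a_4x & x^4+a_1^2x^3+a_1a_3x^2+a_3^2x
\end{array}\]
Rescale so that $\max_i|a_i|=1$. We show that both sides are now equal to $1$.

The right-hand side is $\max\{|\Delta|,|c_4|^3\}\leq1$.
In either column, if $c_4$ and $\Delta$ both vanished in the residue field, then so would both coefficients $a_i$. Hence the right-hand side is $1$.

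Integers prime to $p$ have absolute value $1$, so the division polynomials give $|x(P)|\leq1$ for all $P\in\Tors(E)$. Thus $d(W)\leq1$.
The monic polynomial $F$ has a non-leading coefficient of absolute value~$1$, hence a root of absolute value $1$. It also has the root $0$. Thus $d(W)=1$.
\end{proof}

\subsection{Isogenies of degree prime to $p$ preserve the height}
For $j,j'\in\Kb$, write $j\sim j'$ if the elliptic curves over $\Kb$ with these invariants are linked by an isogeny of degree prime to $p$.
By composition and duality, this is an equivalence relation.

\begin{prop}\label{prop:main}
If $j\sim j'$, then $h(j)=h(j')$.
\end{prop}

\begin{proof}
Let $\varphi:E\to E'$ be such an isogeny, $H$ its kernel, and $W$ an equation of $E$.
The function $P\mapsto\sum_{T\in H}x(P+T)$ is invariant under $H$, has a double pole at each point of $H$, and has no other pole. Since $\varphi$ is separable, we can write
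\[ x'(\varphi(P))=\sum_{T\in H}x(P+T),\]
where the function $x'$ on $E'$ has a double pole at the origin and no other pole.
So $x'$ is the abscissa of a Weierstrass equation $W'$ of $E'$. Let $\Delta'$ be its discriminant.

Any two points of $\Tors(E')$ can be written $\varphi(P),\varphi(Q)$.
As $|H|$ is prime to $p$, the cosets $P+H$ and $Q+H$ lie in $\Tors(E)$. Hence, for every absolute value as above,
\[ |x'(\varphi(P))-x'(\varphi(Q))|\leq\max_{T\in H}|x(P+T)-x(Q+T)|\leq d(W),\]
that is, $d(W')\leq d(W)$. By Lemma~\ref{lemm:diam}, at every place $w$ of $L=K(j,j',\Delta,\Delta')$ we get
\[ |\Delta'|_w\max\{1,|j'|_w\}\leq|\Delta|_w\max\{1,|j|_w\}.\]
Take logarithms and sum with the weights $n_w$. The product formula removes $\Delta$ and $\Delta'$, leaving $h(j')\leq h(j)$. By symmetry, equality holds.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}
Put $q(\varphi):=\degins\varphi/\degins\widehat\varphi$. This quantity is multiplicative under composition.
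If $p>0$ it lies in $p^{\Z}$, so in all cases $z\mapsto z^{q(\varphi)}$ is a field automorphism of $\Kb$, and it multiplies heights by $q(\varphi)$.
Every automorphism of $\Kb$ preserves $\sim$, as one sees by applying it to the coefficients of the curves and of the isogeny.

\begin{lemm}\label{lemm:frob}
If $\varphi:E_1\to E_2$ is an isogeny and $E_1$ is non-isotrivial, then $j(E_2)\sim j(E_1)^{q(\varphi)}$.
\end{lemm}

\begin{proof}
Write $j_i=j(E_i)$. If $\deg\varphi$ is prime to $p$, then $q(\varphi)=1$ and the claim is the definition of $\sim$.

Suppose that $\deg\varphi=p$. Since $\widehat\varphi\circ\varphi=[p]$, at least one of $\varphi,\widehat\varphi$ is inseparable, and is then $\Frob{p}$ followed by an isomorphism.
Thus $j_2=j_1^p$ if $\varphi$ is inseparable, and $j_1=j_2^p$ if $\widehat\varphi$ is.
These cases exclude each other because $j_1\neq j_1^{p^2}$. So $q(\varphi)=p$ in the first and $q(\varphi)=1/p$ in the second, as required.

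Otherwise, write $\varphi=\beta\circ\alpha$ with $\alpha:E_1\to E$ and $\beta:E\to E_2$ of smaller degree.
By induction on the degree, $j(E)\sim j_1^{q(\alpha)}$. Then $h(j(E))>0$ by Proposition~\ref{prop:main}, so the induction hypothesis applies to $\beta$ too. It gives
$j_2\sim j(E)^{q(\beta)}\sim j_1^{q(\alpha)q(\beta)}=j_1^{q(\varphi)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Lemma~\ref{lemm:frob} and Proposition~\ref{prop:main} give
\[h(j(E_2))=h\big(j(E_1)^{q(\varphi)}\big)=q(\varphi)\,h(j(E_1)).\qedhere\]
\end{proof}

\begin{rema}
For a prime $N\neq p$, the irreducibility of $\Phi_N$, which the second route of the introduction takes as input, is a consequence of Proposition~\ref{prop:main}.
Take $k=\overline k$ and $K=k(j)\subset k((t))$, where $j=j(t)=t^{-1}+744+\cdots$.
The roots of $\Phi_N(j,Y)$ are $j'=j(t^N)$ and the series $j(\zeta t^{1/N})$ with $\zeta^N=1$, and the latter are conjugate over $k((t))$.
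If $\Phi_N(j,Y)$ were reducible over $K$, then $j'$ would lie in $K$ and have a pole of order $N$. This would give $h(j')\geq N>1=h(j)$, although $j'\sim j$.
\end{rema}

\section{The isogeny estimate}\label{sec:estimate}

\subsection{Classical facts}\label{ss:classical}
We use the following three results, none of which was needed above.

(a) An elliptic curve whose $j$-invariant is transcendental over the prime field has geometric endomorphism ring $\Z$ \cite{Deuring}.

(b) For $N$ prime to $p$, the modular curve $X_0(N)$ over $k$ is smooth, projective and geometrically irreducible, and has the same genus $g_0(N)$ as over $\mathbb{C}$.
An elliptic curve $E/K$ with a Galois-stable cyclic subgroup of order $N$ defines a $K$-point of $X_0(N)$ lying over the point $j(E)$ of the $j$-line. See \cite{Igusa} and \cite[\S\S8--9]{DI}.

(c) By \cite[Propositions 1.40 and 1.43]{Shimura},
\begin{equation}\label{eq:genus}
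12\,(g_0(N)-1)=\psi(N)-3\nu_2(N)-4\nu_3(N)-6\nu_\infty(N).
\end{equation}
The four functions on the right are multiplicative. The numbers $\nu_2(N)$ and $\nu_3(N)$ count the roots of $X^2+1$ and $X^2+X+1$ in $\Z/N\Z$. For $\ell$ prime and $e\geq1$,
\[\psi(\ell^e)=\ell^e+\ell^{e-1},\qquad
\nu_\infty(\ell^e)=\ell^{\lfloor e/2\rfloor}+\ell^{\lfloor (e-1)/2\rfloor},\qquad
\nu_i(\ell^e)\leq\nu_i(\ell)\leq2\quad(i=2,3).\]

\subsection{Bounding the level by the genus}
As in \cite{CWZ} and \cite{GP}, we compare the terms of \eqref{eq:genus} with $f(N):=\psi(N)/\sqrt N$.
The new point is that a single prime factor of $N$ suffices to absorb $\nu_2$ and $\nu_3$.

\begin{lemm}\label{lemm:genus}
For every $N\geq1$, we have $N\leq 24\max\{1,g_0(N)\}+25$.
\end{lemm}

\begin{proof}
We may assume that $N>49$. It suffices to show that
\begin{equation}\label{eq:seven}
3\nu_2(N)+4\nu_3(N)+6\nu_\infty(N)\leq 7f(N).
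\end{equation}
Indeed, since $\psi(N)\geq N$ and $7\sqrt N\leq(N+49)/2$, formula \eqref{eq:genus} then gives
\[12\,(g_0(N)-1)\geq\psi(N)\big(1-7/\sqrt N\big)\geq N-7\sqrt N\geq (N-49)/2 .\]

On every prime power we have
$\nu_2(\ell^e),\nu_3(\ell^e)\leq2\leq\nu_\infty(\ell^e)\leq\ell^{e/2}+\ell^{e/2-1}=f(\ell^e)$.
By multiplicativity, it is therefore enough to prove \eqref{eq:seven} for one prime power $\ell^e$ exactly dividing $N$.
As $N>2\cdot3\cdot5$, we can choose one with $e\geq2$ or $\ell\geq7$.
At level $\ell$, formula \eqref{eq:genus} reads $3\nu_2(\ell)+4\nu_3(\ell)=\ell+1-12g_0(\ell)$. Hence
\[3\nu_2(\ell^e)+4\nu_3(\ell^e)\leq\min\{\ell+1,14\}.\]
If $e\geq2$, then $\ell+1\leq f(\ell^e)$ and we are done.
If $e=1$, the left-hand side of \eqref{eq:seven} at level $\ell$ is at most $20$, $24$, $26$ for $\ell=7$, $\ell=11$, $\ell\geq13$ respectively. The right-hand side $7(\ell+1)/\sqrt\ell$ exceeds $21$, $25$, $27$ in these three cases.
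\end{proof}

The bound is attained at $N=49$, where $g_0(N)=1$.

\subsection{Proof of Theorem~\ref{B}}
The arguments for the next proposition are those of \cite[5.2, 6.5, 6.7]{GP}; the one for (i) is adapted there from \cite{BLV}.

\begin{prop}\label{prop:primetop}
Let $E,E'$ be non-isotrivial elliptic curves over $K$ whose invariants satisfy $j\sim j'$. Then
\begin{itemize}
\item[\rm(i)] $\degins j=\degins j'$;
\item[\rm(ii)] there is a $\Kb$-isogeny $E\to E'$ of degree at most $24\max\{1,g\}+25$.
\end{itemize}
\end{prop}

\begin{proof}
Among the isogenies $E\to E'$ of degree prime to $p$, let $\lambda$ have the least degree $N$, and let $H\subset E[N]$ be its kernel.

(i) Over $\Kb$, identify $E$ with a curve defined over $k(j)$ \cite[III.1.4]{AEC}.
The points of $H$ are then separable over $k(j)$, because $[N]$ is unramified.
The quotient $E/H\simeq E'$ has an equation over the field generated over $k(j)$ by their coordinates \cite{Velu}.
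So $k(j,j')$ is separable over $k(j)$, and by symmetry over $k(j')$. Both inseparability degrees thus equal $[K:k(j,j')]_i$.

(ii) The group $H$ is cyclic. Otherwise it would contain $E[\ell]$ for some prime $\ell\mid N$, and $\lambda$ would factor through $[\ell]$, against the minimality of $N$.
For $\sigma\in\mathrm{Aut}(\Kb/K)$, the endomorphism $\widehat\lambda\circ{}^\sigma\!\lambda$ of $E$ has degree $N^2$. By \S\ref{ss:classical}(a) it equals $[\pm N]=\pm\widehat\lambda\circ\lambda$.
Hence ${}^\sigma\!\lambda=\pm\lambda$, and $H$ is Galois-stable.

By \S\ref{ss:classical}(b), the pair $(E,H)$ defines a morphism $C\to X_0(N)$, which is non-constant because $j$ is.
Therefore $g\geq g_0(N)$, whether or not this morphism is separable \cite[IV.2.5.4]{Hartshorne}. Lemma~\ref{lemm:genus} now bounds $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Choose an isogeny $\varphi:E_1\to E_2$ and put $q=q(\varphi)$.
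By duality the statement is symmetric in $E_1$ and $E_2$, so we may assume that $q\geq1$.
Then $E_1^{(q)}$ is defined over $K$ (for $q=1$ it is $E_1$, and $\Frob{1}$ is the identity). By Lemma~\ref{lemm:frob}, Proposition~\ref{prop:primetop} applies to $E_1^{(q)}$ and $E_2$.
Part (i) gives
\[\degins j(E_2)=\degins\big(j(E_1)^q\big)=q\,\degins j(E_1),\]
so the maximum of the two ratios in the theorem is $q$.
Part (ii) gives an isogeny $\lambda:E_1^{(q)}\to E_2$ of degree at most $24\max\{1,g\}+25$.
The isogeny $\varphi_0=\lambda\circ\Frob{q}$ has degree $q\deg\lambda$, which satisfies the required bound.
\end{proof}

\end{document}
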